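# Exact Flux Dynamics of the Twisted SU(ν) Haldane–Shastry Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger equation of the twisted SU(ν) Haldane–Shastry chain is solved for time-dependent real twist angles and any initial state. Transitions occur only at the cusps of the spectrum, and their amplitudes are explicit determinants. On $N$ sites the ground state completes the known spectral flow of period ν with probability $\binom{N-1}{\nu-1}^{-2}$, however slowly the flux is inserted. Instead it stays on a rising branch up to a flux of order $N^{2/3}$. For SU(2), the Jastrow state with any magnetization and any current is resolved into eigenstates. Its weights are those of an inhomogeneous Ising chain, and the same weights hold for a family of SU(ν) states.

*Keywords:* Haldane–Shastry model, twisted boundary condition, spectral flow, flux quench, Yangian symmetry

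## I. Introduction

The Haldane–Shastry chain [1] is an integrable spin model with $1/r^2$ exchange. Fukui and Kawakami introduced its twisted version, first for SU(2) [2] and then for SU(ν) [3]. For rational twists they showed that a Jastrow wave function is an eigenstate as long as its currents lie in a certain window. The energies are piecewise linear in the twist. Joining the pieces by a rule for motifs, they obtained a spectral flow of period ν for the ground state.

The restriction to rational twists can be removed by the method of Liu and Wang [4]. Klabbers and Lefebvre [5] have recently constructed the SU(2) eigenstates that come from Yangian highest weight vectors, and have analyzed the two-magnon sector and the antiperiodic chain. For the periodic chain, Jiang, Lamers and Miao [6] have computed norms and overlaps inside a Yangian multiplet. Less is known about overlaps between different twists. The closest result we know is that of Kobayashi, Nakagawa, Fukusumi and Oshikawa [7], who found the overlap of the SU(2) ground state with itself after a sudden insertion of flux quanta. Such flux quenches have been studied numerically in the XXZ chain [8].

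These works leave open what a state does when the twist passes a cusp, and what becomes of a Jastrow state outside its window. In this paper we answer the first question for all ν and all states, eq. (4.1). For the ground state this gives closed formulas that do not depend on the speed of driving, eqs. (5.1) and (5.2). We answer the second question completely for ν = 2, eq. (6.2), and extend the formula to a family of states for every ν.

Section II introduces the model, and section III prepares an eigenbasis. The time evolution is solved in section IV and applied to the spectral flow in section V. Section VI treats Jastrow states with arbitrary current. Section VII contains a summary and discussions.

## II. Model Hamiltonian

Let $E_n^{ab}=|a\rangle\langle b|$ act on site $n=1,\dots,N$, with species $a,b=0,\dots,\nu-1$. Each species has a real twist angle $\phi_a$, in units of $2\pi$. In energy units of $(\pi/N)^2$, and up to the orientation of the ring, the Hamiltonian of [3] is

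$$
H=\frac12\sum_{n<n'}\sum_{a,b}J_{\phi_a-\phi_b}(n-n')E_n^{ab}E_{n'}^{ba},\qquad
J_\theta(n)=\sum_{m\in\mathbb Z}\frac{e^{2\pi i\theta(m+n/N)}}{\pi^2(m+n/N)^2}. \tag{2.1}
$$

By Poisson summation, $\partial_\theta^2J_\theta$ is supported on the integers. Thus $J_\theta$ interpolates linearly between its values at integer θ, and

$$
J_{\theta+1}(n)=e^{2\pi in/N}J_\theta(n),\qquad
J_\theta(n)=\sin^{-2}\frac{\pi n}{N}+2i\theta\cot\frac{\pi n}{N}-2|\theta|\quad(|\theta|\le1). \tag{2.2}
$$

We call the hyperplanes $\phi_a-\phi_b\in\mathbb Z$ *walls*, and the regions between them *alcoves*.

We work in a sector with $M_a$ particles of species $a$. A state is a function $\psi(x_1,\dots,x_N)$ of distinct sites, symmetric in the particles of each species. Let $K_{ij}$ exchange $x_i$ and $x_j$, put $z_i=e^{2\pi ix_i/N}$, and let $\varphi_i$ be the angle of the species of particle $i$. Then

$$
H=\frac12\sum_{i<j}J_{\varphi_i-\varphi_j}(x_i-x_j)K_{ij}. \tag{2.3}
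$$

Raising $\varphi_i$ by one replaces $H$ by $z_iHz_i^{-1}$. For $\varphi_1\le\dots\le\varphi_N\le\varphi_1+1$, eq. (2.2) gives

$$
H=H_0+\sum_i\varphi_i(N+1-2y_i),\qquad
y_i=\frac{N+1}2+\frac12\sum_{j\ne i}\Big(\frac{z_i+z_j}{z_i-z_j}+{\rm sgn}(i-j)\Big)K_{ij}, \tag{2.4}
$$

where $H_0$ is the untwisted Hamiltonian. The $y_i$ are the Cherednik operators without their derivative term [9]. They are hermitian and commute with each other. The exchange $K_i=K_{i,i+1}$ commutes with $y_j$ for $j\ne i,i+1$, and

$$
y_{i+1}=K_iy_iK_i+K_i. \tag{2.5}
$$

## III. Eigenbasis

The basis we need is the lattice form of the Gelfand–Tsetlin basis [6,10]. A connection of this kind was anticipated in [5]. It serves here as a tool, but we derive it briefly because its phases matter.

We first drop the symmetry condition on ψ. Let ρ be the cyclic permutation with $\rho z_i\rho^{-1}=z_{i+1}$, and put $\omega=z_1^{-1}\rho$. Conjugation by ω changes the angles in (2.3) to $(\varphi_N-1,\varphi_1,\dots,\varphi_{N-1})$. Comparing coefficients in (2.4), with indices modulo $N$, gives

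$$
\omega y_i\omega^{-1}=y_{i+1},\qquad \omega H_0\omega^{-1}=H_0-(N+1-2y_1). \tag{3.1}
$$

Let $|\pi\rangle$ denote a unit vector with $y_i=\pi_i$. The constant function has $\pi=(1,\dots,N)$, and ω rotates the entries of π. Put $d=\pi_{i+1}-\pi_i$. By (2.5), the vector $(K_i-1/d)|\pi\rangle$ is an eigenvector with these two entries exchanged. It is orthogonal to $|\pi\rangle$, which fixes its norm:

$$
K_i|\pi\rangle=d^{-1}|\pi\rangle+\sqrt{1-d^{-2}}\;|s_i\pi\rangle. \tag{3.2}
$$

We may therefore rotate π and exchange neighboring entries that differ by at least 2.

These moves produce every permutation. Indeed, on a circle the largest entry is blocked only by the next largest, so it can reach any gap. The remaining entries are then arranged by induction. Hence the $N!$ vectors $|\pi\rangle$ form an orthonormal basis.

The maps $|\pi\rangle\mapsto|s_i\pi\rangle$ are the usual normalized intertwiners. Together with ω they obey the relations of the extended affine symmetric group [11]. A closed sequence of moves never carries the entry $j$ past $j+1$. It thus winds all entries equally often and equals a power of the scalar $\omega^N$. We can consequently choose phases such that all roots in (3.2) are nonnegative and ω rotates every $|\pi\rangle$ with the same phase.

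Let $D(\pi)$ be the set of $j$ for which $j+1$ stands to the left of $j$. Then

$$
H_0|\pi\rangle=\Big[\frac{N(N^2-1)}{12}-\sum_{j\in D(\pi)}j(N-j)\Big]|\pi\rangle. \tag{3.3}
$$

To prove this, regard the right side as defining an operator. It commutes with all $K_i$, since (3.2) preserves $D$. Moving the last entry $p$ to the front changes its eigenvalue by $N+1-2p$, so it satisfies (3.1). Its difference from $H_0$ therefore commutes with all permutations and all $z_i$, and is a scalar. This scalar vanishes on the constant function.

We now restore the species. Subtract integers from the $\phi_a$ to bring them into an interval shorter than one. Order the species by the reduced angles and number the particles accordingly. For a word $w=w_1\cdots w_N$ with $M_a$ letters $a$, define

$$
|w\rangle=\sum_\pi\Big[\frac1{\prod_aM_a!}{\prod_{i<j}}'\Big(1+\frac1{\pi_j-\pi_i}\Big)\Big]^{1/2}|\pi\rangle. \tag{3.4}
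$$

The sum runs over those π for which each particle $i$ has species $w_{\pi_i}$, and the primed product runs over pairs of equal species. By (3.2) this vector has the required symmetry. It is normalized because $\prod_{i<j}(1+1/(\pi_j-\pi_i))$ sums to $m!$ over the orderings of $m$ numbers. Counting words shows that the $|w\rangle$ form an orthonormal basis.

Every π that contributes to (3.4) has $D(\pi)=\{j:w_j>w_{j+1}\}$. We call this the *descent set* of $w$; it is the motif. From (2.4) and (3.3), summation by parts gives the energy

$$
E_w(\phi)=\frac{N(N^2-1)}{12}-\sum_{j=1}^{N-1}j(N-j)\{\phi_{w_{j+1}}-\phi_{w_j}\}, \tag{3.5}
$$

where braces denote the fractional part. On the boundary of an alcove one takes the limit.

The subtracted integers are restored by multiplying $|w\rangle$ by powers of the $z_i$. A different choice of interval moves the top species to the bottom of the order. This is effected by a power of ω and changes all basis vectors by one common phase. Each alcove thus has a single eigenbasis, independent of φ and labeled by words.

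We need one matrix element. Let $a<b$ be adjacent in the order, and put $E=\sum_nE_n^{ab}$ and $F=E^\dagger$. Let Λ be the set of positions in the word that carry $a$ or $b$, and label the word by the set $X\subset\Lambda$ of positions of $b$. Write

$$
f(A,B)=\prod_{i\in A,\,j\in B}\Big(1+\frac1{j-i}\Big).
$$

On normalized wave functions, $E^s/s!$ is the symmetrizer of the new sector times $[\binom{M_b}s\binom{M_a+s}s]^{1/2}$. Pairing two expansions (3.4) then gives

$$
\langle Y|E^s/s!|X\rangle=\big[f(\Lambda\setminus X,X\setminus Y)\,f(X\setminus Y,Y)\big]^{1/2} \tag{3.6}
$$

for $Y\subset X$ with $|X\setminus Y|=s$, and zero otherwise.

## IV. Exact solution of the time evolution

Let $\phi(t)$ visit finitely many closed alcoves in succession. Jumps are allowed. Inside a closed alcove, the amplitude of $w$ is only multiplied by $\exp(-i\int E_w\,dt)$. Any two alcoves are joined by a sequence of single walls. It therefore remains to find the change of basis across one wall.

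Suppose that the order $a<b$ of two adjacent species turns into $b<a$. The overlap $S(w',w)$ of the new vector $w'$ with the old vector $w$ vanishes unless all other letters stay in place. Divide Λ into four sets:

- $A$, where the letter stays $a$;
- $B$, where it stays $b$;
- $P$, where $b$ becomes $a$;
- $Q$, where $a$ becomes $b$.

We shall prove that

$$
S(w',w)=\big[f(A,B)f(B,A)f(Q,A\cup B)f(A\cup B,P)\big]^{1/2}\,
\frac{\det\big[f(Q,p)\,p^{s-1}-(p+1)^{s-1}\big]}{\det\big[p^{s-1}\big]}. \tag{4.1}
$$

Rows are labeled by $p\in P$ and columns by $s=1,\dots,|P|$. Empty determinants equal one.

Let $\mathcal X$ exchange the species $a$ and $b$ on all sites. The new vector $w'$ is $\mathcal X$ applied to the old vector whose letters $b$ occupy $A\cup P$. In our sector

$$
\mathcal X=\sum_r(-1)^r\frac{F^{M_a-r}}{(M_a-r)!}\,\frac{E^{M_b-r}}{(M_b-r)!}. \tag{4.2}
$$

Indeed, between spin configurations with $m$ common sites of species $b$, the right side equals $\sum_r(-1)^r\binom mr=\delta_{m0}$.

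We insert (3.6) twice. The intermediate word has its letters $b$ on a subset $Y$ of $(B\cup P)\cap(A\cup P)=P$. The factors involving $A$ or $B$ do not depend on $Y$ and give the square root in (4.1). The others give

$$
\sum_{Y\subset P}(-1)^{|Y|}f(Q,P\setminus Y)\,f(P\setminus Y,Y). \tag{4.3}
$$

Shifting the variables in $Y$ by one multiplies a Vandermonde determinant by $f(P\setminus Y,Y)$. Hence (4.3) is the row expansion of the ratio in (4.1), and the proof is complete. This ratio is Kostov's form of the Izergin determinant of the six-vertex model [12].

Two consequences will be used repeatedly.

**(a) A wall preserves the descent set,** each word being read in its own order. This holds because $\mathcal X$ acts as a permutation of particles and (3.2) preserves $D$.

**(b) A neighboring pair $ba$ becomes $ab$ and contributes only a factor $-1$.** Let the pair occupy positions $p,p+1$. Then $f(Q,p)=0$ forces $p\in Y$ in (4.3). All factors involving the pair cancel, because $f(p+1,x)f(x,p)=1$.

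In particular, a transition that only reverses such pairs has probability $f(A,B)f(B,A)$. We shall evaluate it with the telescoping product

$$
\prod_{i=1}^{m}\prod_{j=N-n+1}^{N}\Big(1-\frac1{(j-i)^2}\Big)=\frac{N(N-m-n)}{(N-m)(N-n)}. \tag{4.4}
$$

## V. Spectral flow

We follow the line studied in [3], namely $\phi_0=0$ and $\phi_1=\dots=\phi_{\nu-1}=\phi$, with $N=\nu M$ and $M\ge2$. Let $C$ be the decreasing word $(\nu-1)\cdots21$. The system starts at $\phi=0$ in the singlet ground state $(C0)^M$. The function $\phi(t)$ is nondecreasing and otherwise arbitrary.

For $k\le\phi\le k+1$ with $k<M$, the weight of the eigenstate $w^{(k)}=C^k(C0)^{M-k}0^k$ is

$$
W^{\rm rise}_k=\prod_{l=1}^k\frac{N(N-\nu l)}{(N-l)\,(N-(\nu-1)l)}. \tag{5.1}
$$

At $\phi=\nu$, the weight of the ground state is

$$
W^{\rm return}=\binom{N-1}{\nu-1}^{-2}. \tag{5.2}
$$

Neither depends on the speed. In each case we show that only one history contributes, so that the dynamical phases drop out. Note that species 0 is lowest in the order just after an integer value of φ, and highest just before the next one.

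We begin with (5.1). Suppose that after $\phi=l-1$ every word present contains $(C0)^{M-l+1}$ on the positions from $(\nu-1)(l-1)+1$ to $N-l+1$. This holds for $l=1$. Before the next wall we regroup this segment as $C(0C)^{M-l}0$. Each block $0C$ has $\nu-1$ descents, so by (a) it must become $C0$. The property thus holds for all $l\le M$.

Consider a word that can lead to $w^{(l)}$. It has the highest letter 0 at position $N-l+1$ and no later descent, so it ends in $0^l$. This uses up all zeros. Its descents then force it to begin with $C^l$, so it is $w^{(l-1)}$.

At the wall, species 0 passes $\nu-1,\dots,1$ in turn. The letter $c$ moves only in the step that involves $c$, so the intermediate words are fixed as well. Each step only reverses pairs $0c$. By (b), the probabilities of the steps multiply to (4.4) with $m=(\nu-1)l$ and $n=l$. This proves (5.1).

We turn to (5.2). For a history that ends in the ground state, let $X_l$ be the positions of 0 on the interval $l-1<\phi<l$. Moving 0 from the bottom to the top of the order changes the indicator of a descent at $j$ by $[j\in X_l]-[j+1\in X_l]$. The walls do not change it. Since the initial and final descent sets agree, $\sum_l[j\in X_l]$ is independent of $j$. Hence $X_1,\dots,X_\nu$ partition the positions. As $N\in X_1$, we have $N\notin X_l$ for $l\ge2$.

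Suppose that at $\phi=l$ the word consists of decreasing blocks of lengths $\nu-l,\nu,\dots,\nu,l$, and that the one zero outside the full blocks lies in the last block. This holds for $l=1$. After the wall that zero ends its block. It cannot be at position $N$, so it has moved to the first block. Moving 0 to the top of the order now gives the same situation with $l+1$ in place of $l$. The sequence of motifs is therefore unique. It is the sequence of shifted motifs followed in [3].

It remains to find the probability that the zero changes block at $\phi=l$. The evolution, and the projections on a given descent set and given $X_l$, commute with SU(ν−1). The projected state is thus an SU(ν−1) singlet.

Counting words shows that the descent class in question is the SU(ν) module $\wedge^{\nu-l}\otimes\wedge^l$. In our sector its SU(ν−1) singlets span a plane, with one singlet for each location of the zero. This plane is also spanned by the SU(ν) singlet and one vector of the adjoint representation.

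Consider the sum of the $y_i$ over species 0, whose eigenvalue is the sum of the positions of the zeros.

- Before the wall the movable zero is at $N-l+1$ or at $1$, so the eigenvalue gap on the plane is $g=N-l$.
- After the wall it is at $N$ or at $\nu-l$, so the gap is $g'=N-\nu+l$.
- By (2.4), the two operators differ by the sum of $K_{ij}$ between species 0 and the rest. On the plane this is $\sum_{i<j}K_{ij}$ up to a constant, and its singlet and adjoint eigenvalues differ by ν.

For hermitian $2\times2$ matrices these gaps obey $\nu^2=g^2+g'^2-2gg'\cos\vartheta$. The transition from the upper eigenvector of the first matrix to the lower eigenvector of the second has probability

$$
\frac{1-\cos\vartheta}2=\frac{l(\nu-l)}{(N-l)(N-\nu+l)}. \tag{5.3}
$$

The product over $l=1,\dots,\nu-1$ is (5.2). As a check, (5.3) at $l=1$ and $W_1^{\rm rise}$ add up to one.

The curve of period ν is thus present in the spectrum, but it is not followed even in the limit of slow driving. For $k/N^{2/3}\to s$, eq. (5.1) gives

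$$
W_k^{\rm rise}\to e^{-(\nu-1)s^3/3}. \tag{5.4}
$$

For $k\ll N^{2/3}$ the system therefore stays on $w^{(k)}$. By (3.5), its excitation energy at $\phi=k$ is $(\nu-1)[Mk^2-k(k^2-1)/3]$.

## VI. Jastrow states with arbitrary current

We now take two species $a,b$, with $M\le N/2$ particles of species $b$. Put $L=N-2M$ and $\delta=\phi_b-\phi_a\in(0,1)$, so that $a<b$. Consider the normalized state

$$
\psi_k\propto\prod_{i\in b}z_i^{1-k}\prod_{i<j\in b}(z_i-z_j)^2. \tag{6.1}
$$

It is the Jastrow state with current $J=M-k$. The window of [2,3] is $M\le J\le N-M+1$. Reflection of the ring, combined with a gauge transformation, sends $(J,\delta)$ to $(N+1-J,1-\delta)$. The values $0\le k<M$ therefore cover all remaining currents. Equivalently, $\psi_k$ describes $\psi_0$ after a sudden insertion of $k$ flux quanta.

For a word $u$ of length $k$, let $u^*$ be its reverse with $a$ and $b$ exchanged. We shall prove that $\psi_k$ overlaps only the $2^k$ words $w=u\,(ba)^{M-k}a^L\,u^*$, with weights

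$$
|\langle w|\psi_k\rangle|^2=W_k\prod_{j:\,u_j=a}\tau_j\prod_{j:\,u_j\ne u_{j+1}}\gamma_j. \tag{6.2}
$$

Here $1\le j\le k$, $u_{k+1}=b$, and

$$
\tau_j=\frac{(k+1-j)(L+k+1-j)}{(N-k-j)(N-L-k-j)},\qquad
\gamma_j=1-\frac{2j}N,\qquad
W_k=\prod_{l=1}^k\frac{N(N-L-2l)}{(N-l)(N-L-l)}. \tag{6.3}
$$

**Linear relations.** Put $\sigma_i=1$ for $w_i=a$ and $\sigma_i=-1$ for $w_i=b$. By (3.6), $E$ and $F$ change the letter at $j$ with amplitude

$$
e_j=\prod_{i\ne j}\Big(1+\frac{\sigma_i}{j-i}\Big)^{1/2}. \tag{6.4}
$$

This vanishes exactly when $w_{j-1}=b$ or $w_{j+1}=a$. Let $E_1$ and $F_1$ be the same operators with amplitude $je_j$. Let $E_1'$ be the analogue of $E_1$ in the basis with order $b<a$, where all $\sigma_i$ change sign. In the Appendix we show, for $0\le k\le M$,

$$
E_1\psi_k=(L+k+1)E\psi_k,\qquad F_1\psi_k=(N-k)F\psi_k,\qquad E_1'\psi_k=kE\psi_k. \tag{6.5}
$$

Relations of this type express invariance under a twisted Yangian, as for the integrable initial states of short-range chains [13].

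We also show there that $\psi_0$ is the eigenstate $(ba)^Ma^L$, and that

$$
I(w)=\sum_{j:\,w_j=b}\Big(j-\frac{N+1}2\Big)^2 \tag{6.6}
$$

is constant on the words present in $\psi_k$. Each component of the first relation in (6.5) therefore has at most two nonzero terms. They belong to mirror positions $j$ and $\bar j=N+1-j$.

**Support.** We use induction on $k$. In the order $b<a$, the state $\psi_k$ has the coefficients that $\psi_{k-1}$ has in the order $a<b$. Its words before the wall are thus

$$
(ub)\,(ab)^{M-k}a^L\,(ub)^*,\qquad |u|=k-1.
$$

By (a), each word after the wall has $(ba)^{M-k}$ on the positions $k+1,\dots,2M-k$. Its other descents lie in the first and last $k$ positions and are mirror images of each other.

The word $b^k(ba)^{M-k}a^{L+k}$ can come only from $u=b^{k-1}$. By (b) and (4.4), with $m=k$ and $n=L+k$, its weight is $W_k>0$.

Next, no word present has $b$ at both $i$ and $\bar i$ for any $i\le k$. This is clear if $i$ belongs to a pair $ba$. Otherwise $i$ lies in a maximal segment of $\{1,\dots,k\}$ free of such pairs. That segment and its mirror image both read $a\cdots ab\cdots b$. If the first $b$ of the segment is at $j$, then $e_j\ne0$ and $j\ne L+k+1$. The first relation in (6.5) needs a second term to cancel this one, so $w_{\bar j}=a$. Hence $w_{\bar i}=a$ for all $i\ge j$ in the segment, as claimed.

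There are $k$ letters $b$ outside the middle block. Under the restriction just proved, $I(w)$ is maximal exactly when each pair $(i,\bar i)$ with $i\le k$ carries one of them. The word of weight $W_k$ attains this maximum. Since $I$ is constant, so does every word present. This proves the statement about the support.

**Weights.** We compare two words that differ only in $u_j$. Let $R_j$ be the weight for $u_j=a$ divided by that for $u_j=b$. We take the component of (6.5) on the word with $a$ at both $j$ and $\bar j$. Every other mirror pair contributes the same factor to $e_j^2$ and $e_{\bar j}^2$. Every descent pair in the middle block contributes 1.

Suppose first that $u_{j+1}=b$, and that $u_{j-1}=a$ or $j=1$. Both amplitudes are then nonzero. The block $a^L$ contributes $(x-2M+k)/(x-N+k)$ to $e_x^2$. The first relation gives

$$
R_j=\frac{(L+k+1-j)^2}{(2M-k-j)^2}\cdot\frac{(2M-k-j)(k+1-j)}{(N-k-j)(L+k+1-j)}\cdot\frac{N-2j}{N-2j+2}
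=\tau_j\frac{\gamma_j}{\gamma_{j-1}}. \tag{6.7}
$$

Suppose next that $u_{j+1}=a$, and that $u_{j-1}=b$ or $j=1$. We use the third relation for $\psi_{k+1}$, which has the same coefficients in the order $b<a$. The middle block now reads $b(ab)^{M-k-1}a^{L+1}$. It contributes

$$
\frac{(x-k)(x-N+k-1)}{(x-k-1)(x-2M+k)}
$$

to the squared amplitude at $x$. We obtain

$$
R_j=\frac{(k+1-j)^2}{(N-k-j)^2}\cdot\frac{(N-k-j)(L+k+1-j)}{(k+1-j)(2M-k-j)}\cdot\frac{N-2j+2}{N-2j}
=\tau_j\frac{\gamma_{j-1}}{\gamma_j}. \tag{6.8}
$$

These changes shift a boundary between unequal letters of $u$ by one step, or remove it at the left end. They connect every $u$ to $b^k$, since the leftmost boundary can always be moved out. The right side of (6.2) has the ratios (6.7) and (6.8), and equals $W_k$ at $u=b^k$. This proves (6.2).

For example, at $N=8$, $M=3$, $k=2$ the four weights are $\frac{64}{105}\,(1,\frac25,\frac9{64},\frac1{10})$, which sum to one. For $L=0$, $k=2r-1$ and $u=ab\cdots ba$, eq. (6.2) reduces to $\prod_{j=1}^r[(2j-1)/(N-2j+1)]^2$. This single weight is the result of [7].

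**Time evolution after the quench.** The energy (3.5), like the weight (6.2), couples only neighboring letters. With $\varepsilon_j=2j(N-j)$, and $E_*$ the energy for $u=b^k$, we find

$$
\langle\psi_k|e^{-iHt}|\psi_k\rangle=W_ke^{-iE_*t}\,(1,1)\,T_1\cdots T_k\binom01,\qquad
T_j=\begin{pmatrix}\tau_j&\tau_j\gamma_je^{i\delta\varepsilon_jt}\\ \gamma_je^{i(1-\delta)\varepsilon_jt}&1\end{pmatrix}. \tag{6.9}
$$

Let $r$ be the number of letters $a$ in $u$, that is, the number of magnons moved to the mirror momentum. Take $L=0$. For $k/N^{2/3}\to s$ we have $\sum_j\tau_j\to s^3/3$, while $\tau_j\to0$ and $\gamma_j\to1$ uniformly. Thus $r$ becomes a Poisson variable with mean $s^3/3$.

For a macroscopic flux, $k/N\to\kappa<1/2$, we have in probability

$$
\frac rN\to\frac12\int_0^\kappa\Big[1-\frac{1-\tau}{\sqrt{(1-\tau)^2+4\tau(1-2x)^2}}\Big]dx,\qquad
\tau=\Big(\frac{\kappa-x}{1-\kappa-x}\Big)^2. \tag{6.10}
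$$

To see this, replace $\tau_j$ by $e^\theta\tau_j$ and cut the Ising chain into blocks of length about $\sqrt N$. Each cut changes the logarithm of the partition function by $O(1)$, because the $\gamma_j$ are bounded below. The last $\eta N$ sites contribute $O(\eta N)$ for any small η. Elsewhere the parameters are asymptotically constant on each block. Hence

$$
N^{-1}\ln\langle e^{\theta r}\rangle\to\int_0^\kappa\ln\frac{\lambda(e^\theta\tau)}{\lambda(\tau)}\,dx,
$$

where λ is the larger eigenvalue of $T_j$ at $t=0$ and $j=xN$. The limit is differentiable at $\theta=0$, and its derivative gives (6.10).

**Extension to SU(ν).** Order the species as $b>a>c_1>\dots>c_{\nu-2}$. Let $v$ be any nonempty concatenation of blocks $b\,a\,c_1\cdots c_h$, where $h\ge0$ may vary from block to block. Start from the eigenstate $v\,(ba)^ka^L$ and raise $\phi_b$ suddenly by $k$. Then the final words are $u\,v\,a^Lu^*$, again with the weights (6.2).

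Indeed, during each flux quantum $b$ passes $c_{\nu-2},\dots,c_1,a$ in turn. When it passes $c_h$, every $c_h$ is directly followed by a $b$. The outcome is then unique, and by (b) its amplitude is a common sign. When it passes $a$, the pairs $ab$ in the middle drop out by (b). What remains of (4.1) is the SU(2) amplitude for the same $N$ and $L$.

This proves the claim for even $N-L$. For fixed $k$, $L$ and $u$, the weight obtained from (4.1) is an algebraic function of $N$, analytic for $N>L+2k$. It agrees with (6.2) at infinitely many points and hence identically. This covers odd $N-L$.

## VII. Summary and discussions

We have obtained the propagator of the twisted SU(ν) Haldane–Shastry chain as a product of phases and the determinants (4.1). The flow of period ν is one history in this propagator, with the speed-independent weight (5.2). The Jastrow solution of [2,3] has been continued, for SU(2), to all currents by eq. (6.2).

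The lack of an adiabatic limit comes from the term $|\theta|$ in (2.2), which makes the eigenvectors jump at the walls. Screening the $1/r^2$ tail rounds off this term, and sufficiently slow driving then poses a different problem, which we have not treated.

For the ground state with $\nu\ge3$, the weights other than those of section V are given here only as finite sums of products of determinants. Whether they have a closed form like (6.2) remains open.

## Appendix

We derive (6.5) and the two facts stated after it.

By (3.4), each of $E_1$, $F_1$, $E_1'$ applies $y_i$ to one particle of some species $c$, converts it to the other species, and sums over its position. The particle numbers are $i=N-M+1$, $N-M$ and $M$, respectively.

In (2.4), the terms with $j$ in species $c$ have $K_{ij}=1$. In the remaining terms we interchange the two sites under the sum and use $\sum_{j\ne i}(z_i+z_j)/(z_i-z_j)=0$. Under the sum we may thus replace

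$$
y_i\;\to\;i+\sum_{j\in c,\,j\ne i}\frac{z_i+z_j}{z_i-z_j}. \tag{A1}
$$

On $\prod_jz_j^s\prod_{j<l}(z_j-z_l)^2$ in $m$ variables, the right side acts as $z_i\partial_{z_i}+i-s-m+1$. Because of the double zeros, the sum may run over all sites. It then keeps only the powers of $z_i$ that are divisible by $N$.

For $c=b$ we have $s=1-k$ and $m=M$. The exponents lie between $1-k$ and $2M-1-k$, so only the exponent 0 can survive. This gives the first and third relations.

For $c=a$, the identity $\prod_{j\ne i}(z_i-z_j)=N/z_i$ shows that

$$
\psi_k\propto\prod_{i\in a}z_i^{1+k}\prod_{i<j\in a}(z_i-z_j)^2.
$$

Now only the exponent $N$ can survive, which gives the second relation.

Next consider $[E_1-\xi E,\;F_1-\xi'F]$. By (6.4), changing two different letters has the same amplitude in either order, so this commutator is diagonal. Its eigenvalue is $\sum_j\sigma_j(j-\xi)(j-\xi')e_j^2$. This is the sum of the residues of $(x-\xi)(x-\xi')G(x)$, where

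$$
G(x)=\prod_i\Big(1+\frac{\sigma_i}{x-i}\Big).
$$

Put $x_0=(N+1)/2$ and $s_r=\sum_j\sigma_j(j-x_0)^r$. Expanding $G=1+\sum_{r\ge1}g_r(x-x_0)^{-r}$ gives

$$
g_1=L,\qquad g_2=s_1+\tfrac12(L^2-N),\qquad g_3=s_2+Ls_1+{\rm const}.
$$

The eigenvalue is therefore

$$
g_3-(\xi+\xi'-N-1)\,g_2+(\xi-x_0)(\xi'-x_0)\,g_1. \tag{A2}
$$

For $\xi=L+k+1$ and $\xi'=N-k$, the commutator annihilates $\psi_k$, and (A2) equals $s_2$ plus a constant. Hence $s_2$, and with it $I(w)$, is constant on the words present.

Finally let $k=0$. No exponent survives for $c=b$, so $E\psi_0=E_1\psi_0=0$ and ξ is arbitrary. The coefficient of ξ in (A2) then gives $g_2=L(N-1)/2$. This says that the positions of $b$ sum to $M^2$. Each component of $E\psi_0=0$ thus has at most one term, so $e_j=0$ at every letter $b$. It follows that no two letters $b$ are neighbors. The only such set of positions with sum $M^2$ is $\{1,3,\dots,2M-1\}$, and so $\psi_0$ is the eigenstate $(ba)^Ma^L$.
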